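\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title[The interior of typical self-affine sets]{A one-step proof of the Feng--Feng theorems on the interior of typical self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De-Jun Feng and Zhou Feng found two conditions on contracting invertible matrices $T_1,\ldots,T_m$ under which the attractor of $\{T_ix+a_i\}_{i=1}^m$ has an interior point for almost every $(a_1,\ldots,a_m)$. We derive both of their theorems from one elementary inequality, obtained by taking the translations to be Gaussian and using self-affinity once.
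\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This note gives a short proof of the main results of Feng and Feng \cite{FF} on interior points of self-affine sets.

We begin with the setting. Fix $m\geq 2$ and invertible real $d\times d$ matrices $T_1,\ldots,T_m$ of norm less than $1$. Each $\ba=(a_1,\ldots,a_m)\in\R^{md}$ determines contractions $f_i^\ba(z)=T_iz+a_i$ of $\R^d$. Their \emph{attractor} $K^\ba$ is the only non-empty compact set with $K^\ba=\bigcup_i f_i^\ba(K^\ba)$; see \cite{Hut}. Put $\Sigma=\{1,\ldots,m\}^\N$ and $\Sigma_n=\{1,\ldots,m\}^n$. For a word $I=i_1\ldots i_n$ let $T_I=T_{i_1}\cdots T_{i_n}$, the empty word giving the identity. Then $K^\ba$ is the image of $\Sigma$ under the \emph{coding map}
\begin{equation}\label{e-pi}
\pi^\ba(x)=a_{x_1}+T_{x_1}a_{x_2}+T_{x_1x_2}a_{x_3}+\cdots .
\end{equation}

Falconer \cite{Fal} determined the dimension of $K^\ba$ for almost every $\ba$ when all $\|T_i\|<1/3$, and Solomyak \cite{Sol} relaxed this bound to $1/2$. Under the latter bound, Jordan, Pollicott and Simon \cite{JPS} proved that $K^\ba$ typically has positive Lebesgue measure if $\sum_i|\det T_i|>1$. To obtain interior points, Feng and Feng introduced the number
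\[
t(T_1,\ldots,T_m)=\inf\Big\{t\geq 0\colon \sum_{I\in\Sigma_n}\alpha_d(T_I)^t|\det T_I|\leq 1\ \text{ for all } n\geq 1\Big\},
\]
where $\alpha_d(T)=\|T^{-1}\|^{-1}$ is the least singular value of $T$.

They assume that all $\|T_i\|<1/2$. At no extra cost we work with the weaker hypothesis
\begin{equation}\label{e-norm}
\|T_i\|+\|T_j\|<1\qquad\text{whenever } i\neq j,
\end{equation}
which is familiar from the dimension theory of self-affine sets (see \cite{BSS,MS}). Apart from this change, the next three statements are Theorem~1.1, Corollary~1.2 and Theorem~1.3 of \cite{FF}.

\begin{thm}\label{thm-general}
If \eqref{e-norm} holds and $t(T_1,\ldots,T_m)>d$, then the interior of $K^\ba$ is non-empty for Lebesgue almost every $\ba\in\R^{md}$.
\end{thm}

\begin{cor}\label{cor}
Under \eqref{e-norm}, each of the following gives the same conclusion:
\begin{itemize}
\item[(i)] $\sum_i\alpha_d(T_i)^d|\det T_i|>1$;
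\item[(ii)] every $T_i$ is a similarity and $\sum_i|\det T_i|^2>1$.
\end{itemize}
\end{cor}

For commuting matrices, less is required.

\begin{thm}\label{thm-comm}
If \eqref{e-norm} holds, the $T_i$ commute pairwise and $\sum_i|\det T_i|^2>1$, then the interior of $K^\ba$ is non-empty for Lebesgue almost every $\ba\in\R^{md}$.
\end{thm}

It is conjectured in \cite{FF} that $\sum_i|\det T_i|>1$ is enough when all $\|T_i\|<1/2$. We make no claim about this conjecture.

Let us turn to earlier proofs. In \cite{FF}, Theorem~\ref{thm-general} is proved by averaging a Sobolev energy over $\ba$, in the spirit of Peres and Schlag \cite{PS}. The energy is expanded as a sum over the cylinders of all generations. Summing it requires a bound for oscillatory integrals, the estimate of an integral in terms of singular values, and a mass bound valid on every cylinder \cite[Propositions 3.3 and 3.4, Lemmas 4.1 and 4.2]{FF}. This method was later adapted by B\'ar\'any \cite{Bar}. Theorem~\ref{thm-comm} has a separate proof in \cite{FF}, which places a sumset inside $K^\ba$ and then applies the Steinhaus theorem and an absolute continuity theorem from \cite{JPS}. We know of no other proof of either theorem.

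Our idea is to bound the averaged Fourier transform in terms of itself, so that there is no sum over generations to estimate. Let $F(\xi)$ be the mean of $|\widehat{\mu^\ba}(\xi)|^2$, where $\mu^\ba$ is a self-affine measure on $K^\ba$ with weights $(p_I)_{I\in\Sigma_n}$ and $\ba$ is a standard Gaussian vector. Two codings either start with the same block $I$, which reproduces $F$ at the frequency $T_I^*\xi$, or they do not, which leaves a Gaussian error. Thus
\[
F(\xi)\leq\sum_{I\in\Sigma_n}p_I^2F(T_I^*\xi)+e^{-c\|\xi\|^2}.
\]
On integrating over a ball, the sum is absorbed into the left-hand side. Multiplying by a weight before integrating gives Theorem~\ref{thm-general}, and taking square roots before integrating gives Theorem~\ref{thm-comm}. None of the auxiliary results listed above is needed.

Several ingredients are borrowed. From \cite{FF} we keep the plan of averaging $|\widehat{\mu^\ba}|^2$ over $\ba$ and the choice of $(p_I)$ in both theorems. The bound \eqref{e-trans} below is a form of the transversality of Falconer and Solomyak \cite{Fal,Sol}, which we check on a single test vector rather than by inverting a matrix. Gaussian second moments of Fourier transforms are classical in the study of local times; see \cite{Ber,Kah}. Separating diagonal from cross terms goes back to work of Strichartz \cite{Str} and Lau and Wang \cite{LW} on self-similar measures, and the absorption step is modelled on Lasota--Yorke inequalities such as those in \cite{Tsu,AGT}.

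Section~\ref{S2} fixes notation, and Section~\ref{S3} contains the inequality and the absorption step. The theorems are deduced in Sections~\ref{S4} and~\ref{S5}.

\section{Preliminaries}\label{S2}

\subsection{Two facts from Fourier analysis}
Norms are Euclidean, $T^*$ is the transpose of $T$, and $\widehat\eta(\xi)=\int e^{-\ii\langle\xi,z\rangle}\,d\eta(z)$. Let $\gamma$ be the standard Gaussian measure on $\R^{md}$; it has the same null sets as Lebesgue measure. We quote only two textbook facts.
\begin{itemize}
\item[(A)] A Borel probability measure $\eta$ on $\R^d$ with $\widehat\eta\in L^1(\R^d)$ has a continuous density (Fourier inversion; see \cite[Chapter 3]{Mat}).
\item[(B)] If $L$ is a linear functional on $\R^{md}$, then $\int e^{-\ii L(\ba)}\,d\gamma(\ba)=e^{-\|L\|^2/2}$.
\end{itemize}

\subsection{The averaged Fourier transform}
Given $n\geq1$ and a probability vector $(p_I)_{I\in\Sigma_n}$, let $\mu$ be the law on $\Sigma$ of a concatenation of independent blocks from $\Sigma_n$, each distributed according to $(p_I)$. The measure $\mu^\ba=\mu\circ(\pi^\ba)^{-1}$ is carried by $K^\ba$. Define
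\[
F(\xi)=\int|\widehat{\mu^\ba}(\xi)|^2\,d\gamma(\ba),\qquad \xi\in\R^d.
\]
This function is continuous and takes values in $[0,1]$.

To prove either theorem, it suffices to choose $n$ and $(p_I)$ so that
\begin{equation}\label{e-goal}
\int_{\R^d}\sqrt{F(\xi)}\,d\xi<\infty .
\end{equation}
Indeed, $\int|\widehat{\mu^\ba}(\xi)|\,d\gamma(\ba)\leq\sqrt{F(\xi)}$, so \eqref{e-goal} and Tonelli's theorem give $\widehat{\mu^\ba}\in L^1$ for almost every $\ba$. For such $\ba$ the measure $\mu^\ba$ has a continuous density $h$ by (A), and $\{h>0\}$ is a non-empty open subset of $K^\ba$.

\section{Two inequalities}\label{S3}

\begin{pro}\label{pro-key}
Assume \eqref{e-norm}. For every $n$ and $(p_I)_{I\in\Sigma_n}$ there is $c>0$ such that
\begin{equation}\label{e-key}
F(\xi)\leq\sum_{I\in\Sigma_n}p_I^2F(T_I^*\xi)+e^{-c\|\xi\|^2}\qquad\text{for all }\xi\in\R^d.
\end{equation}
\end{pro}

\begin{proof}
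Since $F\leq1$, we may assume that $\xi\neq0$. For $x,y\in\Sigma$, formula \eqref{e-pi} shows that
\[
L^\xi_{x,y}(\ba)=\langle\xi,\pi^\ba(x)-\pi^\ba(y)\rangle
\]
is linear in $\ba$, and that $L^\xi_{Ix,Iy}=L^{T_I^*\xi}_{x,y}$ for every word $I$. By Fubini's theorem and (B),
\[
F(\xi)=\iint e^{-\|L^\xi_{x,y}\|^2/2}\,d\mu(x)\,d\mu(y).
\]
Hence the pairs in which both sequences start with a given $I\in\Sigma_n$ contribute exactly $p_I^2F(T_I^*\xi)$.

Any other pair can be written as $x=Uix'$, $y=Ujy'$, where $U$ is a word of length $|U|<n$ and $i\neq j$. Let $v=T_U^*\xi/\|T_U^*\xi\|$ and define $\bb\in\R^{md}$ by
\[
b_i=(1-\|T_i\|)v,\qquad b_j=-(1-\|T_j\|)v,\qquad b_k=0\ \text{ for } k\neq i,j.
\]
Every $f_k^\bb$ maps the closed unit ball into itself, so this ball contains $\pi^\bb(x')$ and $\pi^\bb(y')$. Therefore
\begin{equation}\label{e-trans}
\begin{aligned}
L^\xi_{x,y}(\bb)&=\|T_U^*\xi\|\,\big\langle v,\ b_i-b_j+T_i\pi^\bb(x')-T_j\pi^\bb(y')\big\rangle\\
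&\geq 2\,(1-\|T_i\|-\|T_j\|)\,\alpha_d(T_U)\,\|\xi\|.
\end{aligned}
\end{equation}
As $\|\bb\|^2\leq2$, we obtain $\|L^\xi_{x,y}\|^2/2\geq c\|\xi\|^2$, where $c>0$ is the minimum of $(1-\|T_i\|-\|T_j\|)^2\alpha_d(T_U)^2$ over the finitely many choices of $i\neq j$ and $|U|<n$. So these pairs contribute at most $e^{-c\|\xi\|^2}$ in total.
\end{proof}

The second inequality is the absorption step.

\begin{lem}\label{lem-absorb}
Let $H,E\colon\R^d\to[0,\infty)$ be continuous, and let $q_I\geq0$ for $I\in\Sigma_n$. If
\[
H(\xi)\leq\sum_{I\in\Sigma_n}q_IH(T_I^*\xi)+E(\xi)\ \text{ for all }\xi,
\qquad
\theta:=\sum_{I\in\Sigma_n}\frac{q_I}{|\det T_I|}<1,
\]
then $\int H\leq(1-\theta)^{-1}\int E$.
\end{lem}

\begin{proof}
Let $B$ be a ball centred at the origin. Since $T_I^*B\subset B$, a change of variables gives $\int_BH\leq\theta\int_BH+\int E$. The integral $\int_BH$ is finite, so it is at most $(1-\theta)^{-1}\int E$. Now let $B$ increase to $\R^d$.
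\end{proof}

\section{The proofs of Theorem \ref{thm-general} and Corollary \ref{cor}}\label{S4}

\begin{proof}[Proof of Theorem \ref{thm-general}]
By hypothesis there are $t>d$ and $n\geq1$ with
\[
\lambda:=\sum_{I\in\Sigma_n}\alpha_d(T_I)^t|\det T_I|>1.
\]
Take $p_I=\alpha_d(T_I)^t|\det T_I|/\lambda$ and $W(\xi)=(1+\|\xi\|)^t$. We have $\alpha_d(T_I)^tW(\xi)\leq W(T_I^*\xi)$, because $\alpha_d(T_I)\leq1$ and $\alpha_d(T_I)\|\xi\|\leq\|T_I^*\xi\|$. Multiplying \eqref{e-key} by $W(\xi)$, we see that $H=WF$ satisfies
\[
H(\xi)\leq\sum_{I\in\Sigma_n}\frac{p_I^2}{\alpha_d(T_I)^t}\,H(T_I^*\xi)+W(\xi)e^{-c\|\xi\|^2}.
\]
Lemma~\ref{lem-absorb} applies with $\theta=\sum_Ip_I/\lambda=1/\lambda$, so $WF$ is integrable. So is $1/W$, since $t>d$. As $2\sqrt F\leq WF+1/W$, this proves \eqref{e-goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The sum $\sum_i\alpha_d(T_i)^t|\det T_i|$ is continuous and decreasing in $t$, so (i) forces $t(T_1,\ldots,T_m)>d$. A similarity $T$ has $\alpha_d(T)^d=|\det T|$, so (ii) is a special case of (i).
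\end{proof}

\section{The proof of Theorem \ref{thm-comm}}\label{S5}

\begin{proof}[Proof of Theorem \ref{thm-comm}]
Choose $n$ so large that
\[
\sum_{I\in\Sigma_n}|\det T_I|^2=\Big(\sum_{i=1}^m|\det T_i|^2\Big)^n>(n+1)^m.
\]
By commutativity, $T_I$ depends only on how often each letter occurs in $I$, so it takes at most $(n+1)^m$ values on $\Sigma_n$. Hence some value $A$ is taken by $N$ words, where $N|\det A|^2>1$. Put $p_I=1/N$ for these words and $p_I=0$ for the others. Taking square roots in \eqref{e-key} gives
\[
\sqrt{F(\xi)}\leq N^{-1/2}\sqrt{F(A^*\xi)}+e^{-c\|\xi\|^2/2}.
\]
Lemma~\ref{lem-absorb}, with $H=\sqrt F$ and $\theta=N^{-1/2}|\det A|^{-1}<1$, yields \eqref{e-goal}.
\end{proof}

\end{document}
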